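# Optimal multi-body interactions and resonant three-body anti-blockade in a Rydberg ion chain with tilted dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forces between Rydberg-excited ions deform an ion crystal and so generate multi-body spin interactions. We determine how strong these can be and show how to reach the limit. In an arbitrary trap, and without a harmonic approximation, we bound the couplings by a multiple of $(\hbar^2F^2/2M)^{1/3}L^{2/3}$. Here $F$ is the state-dependent force, $M$ the ion mass and $e^{-L}$ the smallest Franck–Condon factor. For nearest-neighbor potentials the three-body bound holds at every $L$, with a constant that is sharp as $L\to0$. Contrary to an earlier prediction, central forces produce no divergence of the three-body coupling at the linear-to-zigzag transition. Tilting the dipoles to the magic angle removes the bare interactions and couples the pairs linearly to the soft mode. The three-body coupling then reaches the optimal scale, and in a long chain the strength and range of the four-body coupling both diverge in the harmonic theory. The same geometry gives a three-body anti-blockade that is resonant at every step. For three $^{88}\mathrm{Sr}^+$ ions the coupling is about 100 kHz, compared with 2–4 kHz from a ten times larger central force.

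---

*Introduction.—* The ions of a Coulomb crystal share their vibrations, and a state-dependent force turns these vibrations into carriers of spin interactions [1]. Microwave-dressed Rydberg ions exert such forces on one another through their dipoles [2,3]. The force acts only when both members of a pair are excited, so phonons couple pairs to pairs. The resulting multi-body terms were identified for atoms in optical traps [4] and, by Gambetta *et al.* [5], for ion chains. Reference [5] also predicted a strong enhancement at the linear-to-zigzag transition and a three-body anti-blockade. Related studies treat vibronic spectra [6], phonon-induced phases [7], and structural changes driven by the Rydberg polarizability [8–10]. Other routes to multi-body terms use laser-driven sidebands [11,12] or electronic processes [13]. To our knowledge, no general limit on the phonon-mediated Rydberg couplings has been established.

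In this work we prove such a limit and construct a setup that attains it. We first bound the exact couplings of every order in an arbitrary trap. We then evaluate the harmonic theory of Ref. [5] in closed form and find that its central forces gain nothing from the zigzag mode. Anisotropic dipolar forces do. They raise the attainable three-body coupling from second order in the force to the power $2/3$, which is optimal. Proofs are given in the Supplemental Material (SM).

*Spin-phonon coupling and the limit on multi-body interactions.—* We consider $N$ ions with ground state $|{\downarrow}\rangle$, Rydberg state $|{\uparrow}\rangle$ and Rydberg occupations $n_i$. The Hamiltonian is $\sum_i(\Omega_i\sigma_i^x+\Delta n_i)+H_{\mathbf n}$, with

$$
H_{\mathbf n}=-\kappa\nabla^2+U(\mathbf r)+\sum_{i<j}n_in_jV_{ij}(\mathbf r),\qquad \kappa=\frac{\hbar^2}{2M}. \tag{1}
$$

The vector $\mathbf r$ collects all coordinates, and $U$ contains the trap and the Coulomb repulsion, of strength $V_0=e^2/4\pi\epsilon_0$. Let $\psi_{\mathbf n}$ and $E_{\mathbf n}$ be the motional ground state and its energy in the electronic configuration $\mathbf n$. The unique expansion

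$$
E_{\mathbf n}=\sum_{A\subseteq\{1,\dots,N\}}J_A\prod_{i\in A}n_i \tag{2}
$$

defines the exact $k$-body coupling $J_A$ of each set $A$ of $k$ ions.

A crystal that relaxes far can give a large $J_A$, but its relaxed states then overlap poorly, which suppresses laser transitions between them. We therefore introduce

$$
L=\max_{\mathbf n,\mathbf m}\left(-\ln|\langle\psi_{\mathbf n}|\psi_{\mathbf m}\rangle|^2\right),\qquad
F=\max_{\mathbf n,\mathbf m}\,\sup_{\mathbf r}|\nabla(H_{\mathbf n}-H_{\mathbf m})|,\qquad
\mathcal E=(\kappa F^2)^{1/3}. \tag{3}
$$

The maxima run over configurations with no excitation outside $A$. We assume only that the potentials are smooth up to the boundary of a smooth, bounded, connected region, on whose boundary the wave functions vanish. For a crystal this can be any such neighborhood of equilibrium in which the ions stay apart.

Suppose that $A$ is the union of two pairs and that no other pair potential acts within $A$. With nearest-neighbor potentials this covers three adjacent ions and two separated bonds. Then, for every $L$,

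$$
|J_A|\le\tfrac12\,\mathcal E\,L^{2/3}\,\min\left\{(1+L/2)^{2/3},\,3\right\}. \tag{4}
$$

For pair potentials of any range and for every order $k\ge3$,

$$
|J_A|\le4^{k-1}\,\mathcal E\,L^{2/3}\qquad\text{if } L\le4^{-k}. \tag{5}
$$

Neither inequality involves $N$, the trap, or a phonon frequency, so both hold at a structural transition. Their closest relatives are the sum-rule bounds on the polarizability in terms of the spectral gap [14,15]. Those concern linear response, whereas Eqs. (4) and (5) are nonperturbative.

For explicit couplings we use the harmonic approximation, as in Ref. [5]. We replace $U$ by $\frac12\mathbf q\cdot K\mathbf q$, with $\mathbf q$ the displacement from equilibrium, and the potential of pair $a$ by $V_a^0+\mathbf g_a\cdot\mathbf q$. Completing the square shows that two distinct pairs contribute

$$
J^{ab}=-\mathbf g_a\cdot K^{-1}\mathbf g_b \tag{6}
$$

to $J_{a\cup b}$. A force difference $\delta g$ along a mode of frequency $\omega$ contributes $\delta g^2/(2M\hbar\omega^3)$ to $-\ln|\langle\psi_{\mathbf n}|\psi_{\mathbf m}\rangle|^2$.

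*Three-ion chain.—* Take a harmonic trap with axial frequency $\omega_x$, transverse frequency $\omega_y=\alpha\omega_x$, and tight confinement along $z$. The chain buckles at $\alpha^*=\sqrt{12/5}$ [16]. For a central potential with radial derivatives $G$ at nearest neighbors and $G'$ at next-nearest neighbors, Eq. (6) gives

$$
M\omega_x^2J_{123}=
\begin{cases}
\dfrac{8}{87}G^2-\dfrac23GG', & \alpha>\alpha^*,\\[3mm]
\dfrac{(\alpha^2-1)\,G^2}{2\alpha^2[(\lambda-2)\alpha^2+1]}, & 1<\alpha<\alpha^*,
\end{cases} \tag{7}
$$

where $\lambda=[2\alpha^2/(3-\alpha^2)]^{2/3}$. As $\alpha\to\alpha^*$ from below, the second line tends to $\frac{35}{696}G^2$. The divergence reported in Ref. [5] is thus absent, and for $G'=0$ the coupling even drops on entering the zigzag phase. The reason is a cancellation. The soft mode changes the distances only in proportion to the zigzag height $Y$, while its squared frequency is proportional to $Y^2$. (Reference [5] uses the opposite sign for $J_{123}$ and sums over ordered pairs, which only changes an overall factor.)

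A genuine enhancement needs a transverse force in the linear chain. Dipoles that oscillate along, or rotate about, a common axis have the time-averaged interaction $C_3(3\cos^2\theta-1)/2r^3$, where $\theta$ is measured from that axis. Its zero at the magic angle, $\cos^2\theta=1/3$, has been observed with Rydberg atoms [17]. We place the axis in the $x$–$y$ plane at this angle to the chain. Since the ions are collinear, all bare interactions and all axial forces vanish together. To first order in the displacements,

$$
V_{ij}=\frac{\sqrt2\,C_3}{(x_j^0-x_i^0)^4}\,(y_j-y_i),\qquad i<j. \tag{8}
$$

Let $f=\sqrt2C_3/d^4$, with $d$ the ion spacing, and let $\alpha>\alpha^*$. Only two modes are driven. The zigzag mode has $\omega_s^2=\omega_x^2(\alpha^2-\alpha^{*2})$, and the rocking mode has $\omega_t^2=\omega_s^2+\frac75\omega_x^2$. One finds $F=\sqrt6|f|$, $L=3f^2/(M\hbar\omega_s^3)$ and

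$$
J_{123}=\frac{3f^2}{2M\omega_s^2}-\frac{5f^2}{8M\omega_t^2}
=\tfrac12\,\mathcal E\,L^{2/3}\left(1-\frac{5\omega_s^2}{12\omega_t^2}\right). \tag{9}
$$

The coupling now grows as $(\alpha-\alpha^*)^{-1}$. The trap can be tuned to any prescribed $L$, and at fixed $L$ a weak force gives $J_{123}\propto|f|^{2/3}$.

This strength is optimal. Dropping $V_{13}$ only replaces $5/12$ by $1/3$ in Eq. (9), and the resulting Hamiltonian falls under Eq. (4). For $\omega_s/\omega_t\to0$ it reaches the fraction $\max\{(1+L/2)^{-2/3},1/3\}$ of that bound. The constant $1/2$ in Eq. (4) therefore cannot be lowered, and the bound is met within a factor of three at every $L$. At small $L$, Eq. (5) shows that longer-ranged potentials can improve on Eq. (9) by at most a constant factor.

We next turn to anti-blockade [18]. In Ref. [5] it is a three-photon resonance whose intermediate states are in general detuned. Here every step can be resonant. Choose $L=2$, so that $J_{123}\simeq\hbar\omega_s$, and set $\Delta=0$. Keeping the zigzag mode, with annihilation operator $c$, gives

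$$
H_s=\hbar\omega_s\left[c^\dagger c+\frac{c+c^\dagger}{\sqrt2}\,n_2(n_3-n_1)\right]+\sum_i\Omega_i\sigma_i^x. \tag{10}
$$

Only $|{\uparrow\uparrow\downarrow}\rangle$ and $|{\downarrow\uparrow\uparrow}\rangle$ displace the mode. Let $\Lambda$ project onto these two states. Their vibrational ladders are shifted by exactly half a quantum, so all their sidebands are off resonance. For any initial state with $\Lambda=0$, including any state of the mode,

$$
\langle\Lambda(t)\rangle\le\eta^2\quad\text{for all }t,\qquad \eta=\frac{2\pi\sum_i|\Omega_i|}{\hbar\omega_s}. \tag{11}
$$

In the remaining subspace the mode decouples, and the spins evolve under

$$
H_{\rm eff}=(1-n_2)(\Omega_1\sigma_1^x+\Omega_3\sigma_3^x)+\Omega_2\,\frac{1+\sigma_1^z\sigma_3^z}{2}\,\sigma_2^x . \tag{12}
$$

One excited neighbor blocks the central ion, and a second one releases it. Mirror-symmetric two-body couplings cannot produce this constraint. The allowed transitions carry no Franck–Condon suppression from the soft mode. For a uniform drive starting from $|{\downarrow\downarrow\downarrow}\rangle$, Eq. (12) gives

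$$
P_{\uparrow\uparrow\uparrow}(t)=\frac14\left[\sin\frac{\Omega t}{\hbar}-\frac1{\sqrt5}\sin\frac{\sqrt5\,\Omega t}{\hbar}\right]^2 . \tag{13}
$$

The SM bounds the errors from using Eq. (12) and from omitting the rocking mode.

*Infinite linear chain.—* With central forces, weakening the axial trap gives only a bounded gain, because the Coulomb repulsion keeps each bond stiff. Consider a linear chain of any length, in any axial potential with nonnegative curvature at the ions. If the spacings are at most $d$ and the nearest-neighbor gradients at most $|G|$, then for every nearest-neighbor bond $a$

$$
\Big[\sum_{b\ne a}(J^{ab})^2\Big]^{1/2}\le\frac{G^2d^3}{2V_0}, \tag{14}
$$

where $b$ runs over the other nearest-neighbor bonds. This caps both the strength of the couplings and the number of bonds that couple appreciably to a given one.

Tilted dipoles escape this ceiling. For an infinite chain with spacing $d$ and zigzag frequency $\omega_s$, define $\xi=[V_0\ln2/(Md^3\omega_s^2)]^{1/2}$. As $\omega_s\to0$ at fixed $s/\xi>0$, the four-body coupling of two bonds $s$ sites apart is

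$$
J_{\{0,1,s,s+1\}}=(-1)^{s+1}\,\frac{2f^2d^3}{V_0\ln2}\;\xi\,e^{-s/\xi}\,[1+o(1)]. \tag{15}
$$

Within the harmonic theory, its strength and range both diverge as $1/\omega_s$.

*Three-body spectroscopy with realistic parameters.—* We evaluate these formulas for the three $^{88}\mathrm{Sr}^+$ ions of Ref. [5], with $\omega_x=2\pi\times1.3$ MHz and $d=3.1\ \mu$m. The central potential used there has $G/h=-23.6$ MHz/$\mu$m and $G'/h=0.3$ MHz/$\mu$m. Equation (7) gives $J_{123}/h=3.8$ kHz in the linear phase and $1.9$ kHz just beyond the transition. In the linear phase the Coulomb stiffness pins $L$ at about $6\times10^{-3}$. For long chains, the ceiling (14) is 24 kHz.

For tilted dipoles we take $|C_3|/h=150$ MHz $\mu$m$^3$, the magnitude listed in Ref. [5] for the dressed pair state. Then $|f|/h=2.3$ MHz/$\mu$m, a tenth of $|G|/h$. The working point $L=2$ has $\omega_s=2\pi\times97$ kHz and $J_{123}/h\simeq97$ kHz. This is about 3000 times the coupling from a central force of the same size. Halving $d$ raises it by $2^{8/3}\approx6$.

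The signature is the resonance of the central ion. With one excited neighbor its zero-phonon line moves by $J_{123}/2h\simeq48$ kHz, and with two it returns. The single-ion linewidth for a 30 $\mu$s lifetime is 5 kHz. Because the shift scales as $(\alpha-\alpha^*)^{-1}$, it also locates the transition from the linear side.

The working point lies 2.3 kHz above the critical transverse trap frequency, and ground-state-cooled chains have been probed within 0.3 kHz of it [19]. A perturbative estimate puts the anharmonic correction to $J_{123}$ near 5%. An experiment would need to null the Rydberg polarizability [20] and any static bias of the zigzag mode [19]. Our two-level model also omits decay and off-resonant dipolar channels, which need not vanish at the magic angle.

*Conclusions.—* At a given Franck–Condon factor, static phonon-mediated multi-body couplings are limited by the scale $(\hbar^2F^2/2M)^{1/3}$ in any trap. Central forces cannot use the zigzag mode to approach this scale, whereas magic-angle dipoles attain the optimal three-body strength. The upper bounds are exact, and the explicit couplings and dynamics are derived in the harmonic approximation. The best constant in Eq. (5), and whether the same scale can be reached beyond four-body order, remain open.

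---

# Supplemental Material

We prove the bounds (4) and (5), derive the harmonic couplings, and control the driven dynamics. The last section estimates the anharmonic corrections.

## I. Nonperturbative bounds on the couplings

Let $H=-\kappa\nabla^2+U$ and $H'=H+W$, with $|\nabla W|\le F$. Denote their normalized positive ground states by $\psi,\psi'$ and their energies by $E,E'$, and write $\langle\psi|\psi'\rangle=e^{-L/2}$. By elliptic regularity and Hopf's boundary lemma, $h=\ln(\psi'/\psi)$ is smooth up to the boundary. We use the standard ground-state representation, valid for any real Lipschitz function $\chi$:

$$
\langle\chi\psi|H-E|\chi\psi\rangle=\kappa\int\psi^2|\nabla\chi|^2 . \tag{S1}
$$

**An estimate for two ground states.** Let $\langle\cdot\rangle$ denote the average over the probability density $\mu=e^{L/2}\psi\psi'$. We claim that

$$
D\equiv\kappa\langle|\nabla h|^2\rangle\le\mathcal E\,[L(1+L/2)]^{2/3}. \tag{S2}
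$$

Set $w=W-E'+E$. The two Schrödinger equations give $\kappa\nabla\cdot(\mu\nabla h)=\mu w$. Since $\mu$ vanishes on the boundary, every smooth $g$ satisfies

$$
\langle gw\rangle=-\kappa\langle\nabla g\cdot\nabla h\rangle .
$$

Taking $g=w$ and applying the Cauchy–Schwarz inequality yields $\langle w^2\rangle\le F\sqrt{\kappa D}$. Taking $g=h-\langle h\rangle$ yields $D^2\le\sigma\langle w^2\rangle$, where $\sigma$ is the variance of $h$. Together these give $D\le\mathcal E\sigma^{2/3}$.

Normalization implies $\langle e^{h}\rangle=\langle e^{-h}\rangle=e^{L/2}$. Hence $e^L$ is the mean of $\cosh[h(\mathbf r)-h(\mathbf r')]$ over two independent samples from $\mu$. Since $\cosh\sqrt x$ is convex, $e^L\ge\cosh\sqrt{2\sigma}$. Integrating $\tanh x\ge x/\sqrt{1+x^2}$ gives $\ln\cosh x\ge\sqrt{1+x^2}-1$. Therefore $\sigma\le L+L^2/2$, which proves Eq. (S2).

**The midpoint defect.** Let $\bar E$ be the ground energy of $(H+H')/2$, and set $\delta=2\bar E-E-E'$. The variational principle gives $\delta\ge0$. By Eq. (S1), the trial state $\sqrt\mu$ has excess energy $D/4$ for both $H$ and $H'$. Thus

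$$
\delta\le D/2\le\tfrac12\,\mathcal E\,[L(1+L/2)]^{2/3}. \tag{S3}
$$

For large $L$ we use an exponential weight in the manner of Agmon [21]. If $\delta=0$ there is nothing to prove. Otherwise define

$$
v=\frac{w+\delta}{2^{1/3}\mathcal E},\qquad \tau=\frac{\delta}{2^{1/3}\mathcal E}.
$$

The inequality $(H+H')/2\ge\bar E$ is equivalent to $H'-E'\ge(w+\delta)/2$. Testing it on $\chi(v)\psi'$ and using Eq. (S1) gives

$$
\int\psi'^2\left[v\chi^2-(d\chi/dv)^2\right]\le0 .
$$

Choose $\chi$ continuous, with

- $\chi=0$ for $v\le-1$;
- $\chi=1+v$ on $[-1,0]$;
- $\chi=\exp(2v^{3/2}/3)$ on $[0,\tau]$;
- $\chi$ constant for $v\ge\tau$.

The bracket is at least $-31/27$ for $v\le0$ and vanishes on $(0,\tau)$. For $v\ge\tau$, that is for $w\ge0$, it is at least $\tau e^{4\tau^{3/2}/3}$. Hence

$$
\int_{w\ge0}\psi'^2\le\frac{31}{27\tau}\,e^{-4\tau^{3/2}/3}.
$$

Exchanging $H$ and $H'$ gives the same bound for $\int_{w\le0}\psi^2$. Splitting the overlap integral at $w=0$ and applying Cauchy–Schwarz to each part yields

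$$
e^{-L}\le\frac{124}{27\tau}\,e^{-4\tau^{3/2}/3}.
$$

So either $\tau\le124/27$, which gives $\delta<6\mathcal E$, or $\tau\le(3L/4)^{2/3}$. For $L\ge8$, both cases imply $\delta\le\frac32\mathcal EL^{2/3}$. For $L\le8$, this follows from Eq. (S3) because $5^{2/3}<3$. Consequently $\delta$ is at most the right-hand side of Eq. (4).

**Proof of Eq. (4).** Label the four distinct Hamiltonians by their excited pairs, $0$, $a$, $b$ and $ab$. Then

$$
J_A=E_{ab}-E_a-E_b+E_0,\qquad H_a+H_b=H_0+H_{ab}.
$$

The couples $(H_a,H_b)$ and $(H_0,H_{ab})$ share a midpoint, so $J_A=\delta_{a,b}-\delta_{0,ab}$. Each defect lies between zero and the right-hand side of Eq. (4), which increases with $F$ and $L$. This proves the claim.

**Proof of Eq. (5).** Divide the configurations in $A$ into two classes $\mathcal P$ and $\mathcal P'$ by the parity of the number of excitations. Each has $\nu=2^{k-1}$ members. Name them so that

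$$
|J_A|=\sum_{\mathcal P'}E_{\mathbf n}-\sum_{\mathcal P}E_{\mathbf n}.
$$

Since $H_{\mathbf n}$ is quadratic in $\mathbf n$ and $k\ge3$, we have $\sum_{\mathcal P'}H_{\mathbf n}=\sum_{\mathcal P}H_{\mathbf n}$. Use $\varphi=\min_{\mathbf n\in\mathcal P}\psi_{\mathbf n}$ as a trial state for every member of $\mathcal P'$. Partition the region into sets $B_{\mathbf m}$ on which $\varphi=\psi_{\mathbf m}$. Equation (S1) then gives

$$
|J_A|\,\|\varphi\|^2\le\sum_{\mathbf n\in\mathcal P}\langle\varphi|H_{\mathbf n}-E_{\mathbf n}|\varphi\rangle
=\kappa\sum_{\substack{\mathbf n,\mathbf m\in\mathcal P\\ \mathbf n\ne\mathbf m}}\int_{B_{\mathbf m}}\psi_{\mathbf m}^2\left|\nabla\ln\frac{\psi_{\mathbf m}}{\psi_{\mathbf n}}\right|^2 .
$$

On $B_{\mathbf m}$ we have $\psi_{\mathbf m}^2\le\psi_{\mathbf m}\psi_{\mathbf n}$, and the sets are disjoint. Each unordered couple therefore contributes at most its value of $D$. By Eq. (S2), the sum is at most $\frac12\nu(\nu-1)\,\mathcal E\,[L(1+L/2)]^{2/3}$.

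To bound the norm, fix $\mathbf n\in\mathcal P$ and note that $\varphi^2\ge\psi_{\mathbf n}^2-\sum_{\mathbf m\ne\mathbf n}(\psi_{\mathbf n}^2-\psi_{\mathbf m}^2)_+$. Each term obeys

$$
\int(\psi_{\mathbf n}^2-\psi_{\mathbf m}^2)_+\le\tfrac12\|\psi_{\mathbf n}-\psi_{\mathbf m}\|\,\|\psi_{\mathbf n}+\psi_{\mathbf m}\|\le\sqrt{1-e^{-L}}\le\sqrt L .
$$

For $L\le4^{-k}=1/4\nu^2$ this gives $\|\varphi\|^2\ge1/2$. In the same range $(\nu-1)(1+L/2)^{2/3}\le\nu$, so $|J_A|\le\nu^2\mathcal EL^{2/3}$, as claimed.

The bounds do not depend on the region. They extend to harmonic models on the whole space by taking balls of increasing radius.

## II. Couplings in the harmonic crystal

**Three ions in a line.** We measure lengths in units of $(V_0/M\omega_x^2)^{1/3}$ and stiffnesses in units of $M\omega_x^2$. The spacing is $d=(5/4)^{1/3}$. Apart from the center of mass, the normal vectors are

$$
\mathbf e_t=(-1,0,1)/\sqrt2,\qquad \mathbf e_s=(1,-2,1)/\sqrt6 .
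$$

Their axial stiffnesses are $3$ and $29/5$, and their transverse stiffnesses are $\alpha^2-1$ and $\alpha^2-12/5$. Across the pairs $12$, $23$ and $13$, the differences of $\mathbf e_t$ are $(1,1,2)/\sqrt2$ and those of $\mathbf e_s$ are $(-3,3,0)/\sqrt6$.

Any two distinct pairs cover all three ions, so $J_{123}=J^{12,23}+J^{12,13}+J^{23,13}$. For central forces, Eq. (6) gives

$$
J_{123}=-G^2\left(\tfrac16-\tfrac{15}{58}\right)-\tfrac23GG',
$$

which is the first line of Eq. (7).

For tilted dipoles the pair forces are $f$, $f$ and $f/16$. With mode coordinates $Q_s$ and $Q_t$, the coupling is

$$
\sqrt{\tfrac32}\,f\,n_2(n_3-n_1)\,Q_s+\frac{f}{\sqrt2}\left(n_1n_2+n_2n_3+\tfrac18n_1n_3\right)Q_t . \tag{S4}
$$

Completing both squares gives Eq. (9). Both maxima in Eq. (3) are attained between ${\uparrow\uparrow\downarrow}$ and ${\downarrow\uparrow\uparrow}$, whose forces differ by $\sqrt6f$ along $\mathbf e_s$. This yields the stated $F$ and $L$.

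**Three ions in a zigzag.** Write $\mathbf r_3-\mathbf r_1=(2X,2u_y)$ and $\mathbf r_2-(\mathbf r_1+\mathbf r_3)/2=(u_x,Y)$. Without the center of mass,

$$
U=X^2+\alpha^2u_y^2+\tfrac13(u_x^2+\alpha^2Y^2)+r_{12}^{-1}+r_{23}^{-1}+r_{13}^{-1}.
$$

Mirror symmetry decouples $(X,Y)$ from $(u_x,u_y)$ at quadratic order. At $\mathbf u=0$, the potential separates in $X$ and $R=\sqrt{X^2+Y^2}$:

$$
U=\left(1-\frac{\alpha^2}3\right)X^2+\frac1{2X}+\frac{\alpha^2}3R^2+\frac2R . \tag{S5}
$$

Its minimum has $R^{-3}=\alpha^2/3$ and $X^{-3}=4(1-\alpha^2/3)$, so that $4X^2/R^2=\lambda$. The stiffnesses are $2\alpha^2$ for $R$ and $6-2\alpha^2$ for $X$, with no cross term.

Let $\zeta=(Xu_x+Yu_y)/R$. To first order, $\delta r_{12}=\delta R+\zeta$, $\delta r_{23}=\delta R-\zeta$ and $\delta r_{13}=2\,\delta X$. Expanding $U$ to second order in $\mathbf u$ gives

$$
(\alpha^2-1)\left(u_y^2-\tfrac13u_x^2\right)+\alpha^2\zeta^2 .
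$$

This form has determinant $(\alpha^2-1)[(\lambda-2)\alpha^2+1]/3$ and is positive definite for $1<\alpha<\alpha^*$. Indeed, $\lambda$ is a strictly convex function of $\alpha^{-2}$ whose tangent at $\alpha=1$ is $2-\alpha^{-2}$. Inverting the form gives the static response of $\zeta$ to a force conjugate to it,

$$
\chi_\zeta=\frac{\lambda-1}{2[(\lambda-2)\alpha^2+1]} .
$$

The terms containing $G'$ vanish because $X$ is decoupled. Hence $J_{123}=G^2(\chi_\zeta-1/2\alpha^2)$, which is the second line of Eq. (7). At $\alpha^*$ we have $\lambda=4$ and $J_{123}=\frac{35}{696}G^2$. The expression does grow as $\alpha\to1$, where the triangle becomes a free rotor, but that limit is unrelated to the zigzag transition.

**Long chains with central forces.** In a linear chain, central forces are axial. Every Coulomb pair adds a nonnegative term to the axial Hessian, so keeping only nearest neighbors gives

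$$
\mathbf q\cdot K\mathbf q\ge\frac{2V_0}{d^3}\sum_i(q_{i+1}-q_i)^2 .
$$

For $\mathbf g\cdot\mathbf q=\sum_i\gamma_i(q_{i+1}-q_i)$, it follows that

$$
\mathbf g\cdot K^{-1}\mathbf g=\sup_{\mathbf q}\,(2\,\mathbf g\cdot\mathbf q-\mathbf q\cdot K\mathbf q)\le\frac{d^3}{2V_0}\sum_i\gamma_i^2 .
$$

The bond response matrix is thus positive semidefinite with operator norm at most $d^3/2V_0$. The Euclidean norm of each row obeys the same bound, which proves Eq. (14).

**Infinite chain with tilted dipoles.** With $\omega_0^2=V_0/Md^3$, the transverse dispersion is [16]

$$
\omega^2(p)=\omega_y^2-2\omega_0^2\sum_{j\ge1}\frac{1-\cos pj}{j^3}.
$$

Its first derivative vanishes at $0$ and $\pi$. Its second derivative, $2\omega_0^2\ln[2\sin(p/2)]$, increases on $(0,\pi)$. The dispersion therefore has a unique minimum on $[0,2\pi]$, at $p=\pi$, where $\omega^2=\omega_s^2[1+\xi^2(p-\pi)^2(1+o(1))]$.

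Equation (6) for the bonds $(0,1)$ and $(s,s+1)$ reads

$$
J^{ab}=-\frac{f^2}{M}\int_0^{2\pi}\frac{dp}{2\pi}\,\frac{4\sin^2(p/2)\cos ps}{\omega^2(p)} .
$$

Substitute $p=\pi+x/\xi$. Since the minimum is unique and nondegenerate, $\omega_s^2/\omega^2(p)$ is bounded by a constant times $(1+x^2)^{-1}$. Dominated convergence gives

$$
J^{ab}=(-1)^{s+1}\frac{2f^2}{M\omega_s^2\xi}\,e^{-s/\xi}\,[1+o(1)].
$$

The other two pairings of the four ions involve two forces of order $fs^{-4}$ and are smaller by $O(s^{-8})$. This proves Eq. (15).

## III. Driven dynamics

Let $\bar\Omega=\sum_i|\Omega_i|$, $T=2\pi/\omega_s$ and $\mathcal U(t)=e^{-iH_st/\hbar}$. Without the drive, Eq. (10) has eigenvalues $\hbar\omega_s(j-\Lambda/2)$ with $j=0,1,\dots$. Its propagator over one period is therefore exactly $1-2\Lambda$.

The drive has norm $\bar\Omega$, so Duhamel's formula gives

$$
\|\mathcal U(T)-(1-2\Lambda)\|\le\bar\Omega T/\hbar=\eta .
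$$

Because $\mathcal U(T)$ commutes with $\mathcal U(t)$, it follows that $\|[\Lambda,\mathcal U(t)]\|\le\eta$ at all times. Thus $\|\Lambda\,\mathcal U(t)(1-\Lambda)\|\le\eta$, which proves Eq. (11).

On the subspace $\Lambda=0$, the projected Hamiltonian is $\hbar\omega_sc^\dagger c+H_{\rm eff}$. The component with $\Lambda=1$ has norm at most $\eta$ and acts back on this subspace with strength at most $\bar\Omega$. The exact and projected states therefore differ in norm by at most $\eta(1+\bar\Omega t/\hbar)$.

For a uniform drive, $H_{\rm eff}$ connects the five states

$$
|{\downarrow\uparrow\downarrow}\rangle,\quad|{\downarrow\downarrow\downarrow}\rangle,\quad\frac{|{\uparrow\downarrow\downarrow}\rangle+|{\downarrow\downarrow\uparrow}\rangle}{\sqrt2},\quad|{\uparrow\downarrow\uparrow}\rangle,\quad|{\uparrow\uparrow\uparrow}\rangle
$$

in a line, with couplings $\Omega(1,\sqrt2,\sqrt2,1)$. Under reflection of this line, the even sector has couplings $(\Omega,2\Omega)$ and the odd sector has coupling $\Omega$. Starting from the second site, their amplitudes on the end site are $-i\sin(\sqrt5\Omega t/\hbar)/\sqrt5$ and $-i\sin(\Omega t/\hbar)$. Half their difference is the amplitude of $|{\uparrow\uparrow\uparrow}\rangle$, which gives Eq. (13).

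We now restore the rocking mode, initially in its vacuum, and set $\rho=\omega_s/\omega_t$. By Eq. (S4) at $L=2$, its polaron shifts are at most $\frac{289}{384}\rho^2\hbar\omega_s$. Its coherent displacements all have the same sign and amplitudes at most $\rho^{3/2}$.

Remove these displacements by a polaron transformation. This changes the initial and final states by at most $\rho^{3/2}$ each. The transformed Hamiltonian differs from $H_s$ plus a free oscillator by a term whose norm on the rocking vacuum is at most $\rho^2\hbar\omega_s+\bar\Omega\rho^{3/2}$. Duhamel's formula then bounds the total state error of Eq. (12), within the full harmonic model, by

$$
\eta\left(1+\frac{\bar\Omega t}{\hbar}\right)+\rho^{3/2}\left(2+\frac{\bar\Omega t}{\hbar}\right)+\rho^2\omega_st .
$$

For $t\sim\hbar/\bar\Omega$ this is small when $\rho^2\ll\eta\ll1$. The parameters of the main text give $\rho^2=0.004$.

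## IV. Estimate of anharmonic corrections

This section is a perturbative estimate, not a bound. At $\alpha^*$, minimize Eq. (S5) at fixed $R^2-X^2=3Q_s^2/2$. The stiffnesses $24/5$ and $6/5$ act in series and give the quartic term $u_4Q_s^4$, with $u_4=27M\omega_x^2/100d^2$.

Let $\ell^2=\hbar/2M\omega_s$. The two displaced states have $\langle Q_s\rangle^2=L\ell^2$. To first order in $u_4$, each rises by $u_4\ell^4(6L+L^2)$ relative to the undisplaced states. At $L=2$ the three-body coupling therefore changes by $-32u_4\ell^4$. With $\ell=24$ nm this is $-h\times4.7$ kHz, about 5% of $J_{123}$.

The transverse curvature of the dipolar potential adds $C_3(y_j-y_i)^2/2d^5$ to each nearest-neighbor bond. At $L=2$ it changes $J_{123}$ by $-3C_3\ell^2/d^5$, about 1% in magnitude.
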